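\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}

\begin{document}

\title{Persistence of collision preferences of particles in a non-equilibrium gas of hard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the collisions of the different pairs among $K\geq 3$ identical hard balls on a torus of dimension $D\geq 2$. Vidgop and Fouxon argued, assuming a central limit theorem for these counts, that each ball has long-lived preferences among its partners. That theorem remains unproved. We derive the effect from the mechanics, with no assumption on the decay of correlations and for any initial probability density. The fraction of time during which one pair leads another obeys the arcsine law. The probability that the lead survives $p$ widely spaced observations is found exactly. Every lead ends, but all moments of its duration of order above $1/2$ are infinite. On almost every trajectory, each complete ranking of a ball's partners holds during a fraction arbitrarily close to one of the elapsed time, at arbitrarily late times.
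\end{abstract}
\maketitle

Ergodicity fixes the time averages along a trajectory, but it does not tell how they are approached. The fluctuations are usually obtained from the central limit theorem (CLT), whose proof rests on a rate of decay of correlations. For several interacting particles such rates are far harder to establish than ergodicity. Some laws of fluctuations, however, do not depend on the CLT. Sparre Andersen found that the time a symmetric random walk spends above its starting point has a universal distribution, whether or not the steps have a variance \cite{SA}. One may therefore try to reach these laws for a mechanical system using only its symmetry and the qualitative features of its chaos.

In this Letter we do so for the collision preferences described by Vidgop and Fouxon \cite{VF}. They asked whether a particle in a small gas shares its collisions evenly among its partners. Assuming a finite correlation time and the CLT, they replaced the collision numbers by Brownian motions \cite{JI}. They deduced that the lead of one partner over another obeys the arcsine law and has infinite mean duration. In two dimensions, where they expected the correlation time to diverge, they relied on a simulation. We prove both conclusions for hard balls in every dimension $D\geq 2$, starting in or out of equilibrium. We also go beyond the comparison of two partners, and show that on almost every trajectory the complete preferences of all the particles persist simultaneously.

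We consider $K\geq 3$ identical balls in a cubic box with periodic boundary conditions. The radius is arbitrary, provided the interior of the configuration space is connected. The energy is fixed, the total momentum is zero, and uniform translations are factored out. We write $S^t$ for the flow, $P$ for the microcanonical measure and angular brackets for its averages. The ensemble with an arbitrary probability density $\rho$ relative to $P$ is denoted by $P_\rho$. Let $N_{ij}(t)=N_{ij}(t,x)$ be the number of collisions of balls $i$ and $j$ in $(0,t]$ for the initial condition $x$. For $t<0$ it is minus their number in $(t,0]$. The vector $N=(N_{ij})$ satisfies
\begin{equation}
N(t+s)=N(t)+N(s)\circ S^t. \label{add}
\end{equation}
The norm $|\cdot|$ of a vector is the sum of the moduli of its components. The mean collision rate is finite, so $\langle|N(t)|\rangle<\infty$.

By a difference we mean either $Z=N_{ij}-N_{i'j'}$ for two distinct pairs, or $Z=N_i-N_j$ for two distinct balls, where $N_i=\sum_{j\neq i}N_{ij}$. A difference moves by steps $\pm1$. A suitable relabeling of the balls turns $Z$ into $-Z$, so $Z(t)$ has a symmetric distribution under $P$.

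The ergodicity of this system, the Boltzmann-Sinai hypothesis, was established by Sim\'anyi \cite{S09,S13}. Arcsine laws for hyperbolic systems are normally deduced from much more, namely from convergence to Brownian motion. That is available for planar dispersing billiards and for classes of smooth maps \cite{MN,BCS}. For three-dimensional dispersing billiards with spherical scatterers and finite horizon the CLT was proved only very recently \cite{CCL}. Three or more balls form a billiard with intersecting cylindrical scatterers, which these works do not cover. To our knowledge neither a rate of mixing nor a CLT is known for it.

Our results are the following, for every difference $Z$ and every $\rho$.

(A) Let $A_t$ be the fraction of $[0,t]$ during which $Z>0$. Then, for $0\leq a\leq 1$,
\begin{equation}
\lim_{t\to\infty}P_\rho(A_t\leq a)=\frac{2}{\pi}\arcsin\sqrt{a}. \label{arcsine}
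\end{equation}

(B) Put $u_p=4^{-p}\binom{2p}{p}$. For every $p\geq1$,
\begin{equation}
\lim_{t\to\infty}P_\rho\left[Z(kt)>0,\ k=1,\dots,p\right]=u_p. \label{strobe}
\end{equation}
Thus the first change of leader is seen at observation $p+1$ with the limiting probability $2(u_p-u_{p+1})=u_p/(p+1)\sim p^{-3/2}/\sqrt{\pi}$.

(C) Call the upper limit, as $t\to\infty$, of the fraction of $[0,t]$ during which a property holds its upper frequency. There is a strict ranking of all $K(K-1)/2$ numbers $N_{ij}$ that has, together with all its relabelings, upper frequency one on almost every trajectory. In particular, for each ball, every one of the $(K-1)!$ rankings of its partners has upper frequency one.

(D) For every $\gamma<1/2$ we have $P_\rho(|Z(t)|\leq t^\gamma)\to0$. Let $P_0$ be the equilibrium distribution of the collisions that change $Z$. Let $t_*$ be the time from such a collision until $Z$ regains the value it had just before it. Under $P_0$ the time $t_*$ is almost surely finite, and all its moments of order greater than $1/2$ are infinite.

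The proofs use three published facts about hard balls. We call two phase points future-asymptotic if, as $k\to\infty$, the states just after their $k$-th collisions approach each other, the times of these collisions differ by a bounded amount, and from some $k$ on every pair occurs equally often among the first $k$ collisions of the two points. Past-asymptotic points are defined likewise. Points of one local stable (unstable) manifold of the collision map, and of the free flights issuing from it, are future-asymptotic (past-asymptotic). The bound on the times holds because the images of the manifold shrink exponentially, so the differences of the flight times are summable.

(H1) The flow is ergodic, and hence so is the collision map \cite{S09,S13}.

(H2) There are random phase points $X$, $X^+$, $X^-$, each having a density relative to $P$, such that $X^+$ and $X^-$ are independent, while $X$ is future-asymptotic to $X^+$ and past-asymptotic to $X^-$. This is the local product structure. It follows from complete hyperbolicity \cite{S02} and the absolute continuity of the stable and unstable manifolds \cite{KS,CH}. Indeed, draw $y^+$ and $y^-$ independently from a small set of collisions of positive measure on which these manifolds are uniformly large and transversal. The stable manifold of $y^+$ meets the unstable manifold of $y^-$ at a point $y$, whose distribution is absolutely continuous. Moving $y$, $y^+$, $y^-$ by independent uniform fractions of their free flights gives $X$, $X^+$, $X^-$.

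(H3) Let $x$ be a point in free flight whose trajectory has at most one singular (grazing or double) collision and is sufficient. Sufficiency means that the only small shift of the positions that leaves all the velocities along the trajectory unchanged is the shift along the flow. Then $x$ has a neighborhood with the following property: a measurable function that, outside a null set, takes equal values at future-asymptotic points and at past-asymptotic points is constant almost everywhere in it. This is the local ergodic theorem in the form in which it is proved, by joining points with chains of stable and unstable manifolds \cite{SC,KSS,BCST}. Its familiar statement is the special case of time averages. Its hypothesis, the Chernov-Sinai Ansatz, says that almost every singular collision has a sufficient trajectory, and was proved in \cite{S13}. Almost every such trajectory has no second singularity (\cite{S09}, Proposition 2.16). In these last two statements the measure is the surface measure on the singular collisions.

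We first obtain a substitute for the Langevin equations of \cite{VF,JI}. For times $0=t_0\leq t_1\leq\dots\leq t_p$ put $W=(N(t_1),\dots,N(t_p))$. Let $W'=(N'(t_1),\dots,N'(t_p))$ be the walk with independent increments whose $k$-th increment is distributed as $N(t_k-t_{k-1})$ under $P$. Primes will always refer to this walk, and $\Pr$ and ${\rm E}$ to auxiliary random variables. We claim that for every function $0\leq f\leq1$ with Lipschitz constant $1/R$,
\begin{equation}
\left|\langle\rho f(W)\rangle-{\rm E}f(W')\right|\leq\epsilon(R),\quad \lim_{R\to\infty}\epsilon(R)=0. \label{indep}
\end{equation}
Here $\epsilon$ depends on $p$ and $\rho$, but not on $f$ or on the times. We write $\approx$ for equality up to such an error.

The choice of $\rho$ is immaterial, by an argument due to Eagleson \cite{Eagleson}. Let $F=f(N(s_1),\dots,N(s_p))$, where the times $s_k$ may have either sign. By Eq.~(\ref{add}), $N(s_k)\circ S^s-N(s_k)=N(s)\circ S^{s_k}-N(s)$, so that $\langle|F\circ S^s-F|\rangle\leq 2p\langle|N(s)|\rangle/R$. We average the identity $\langle\rho F\rangle=\langle(\rho\circ S^s)(F\circ S^s)\rangle$ over $0\leq s\leq T$. For bounded $\rho$ this gives
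\begin{equation}
|\langle\rho F\rangle-\langle F\rangle|\leq\langle|\rho_T-1|\rangle+\frac{2p\langle|N(T)|\rangle}{R}\sup\rho, \nonumber
\end{equation}
where $\rho_T=T^{-1}\int_0^T\rho\circ S^sds$. By (H1) the first term is small for large $T$, and the second is then small for large $R$. Approximating a general density in the mean by bounded ones, we obtain
\begin{equation}
\langle\rho F\rangle\approx\langle F\rangle. \label{density}
\end{equation}

This proves Eq.~(\ref{indep}) for $p=1$ and reduces the general case to $\rho=1$. For $p>1$ we move the origin of time to $t_1$. Put $U=-N(-t_1)$ and $V=(N(t_k-t_1))_{k\geq2}$. Then $\langle f(W)\rangle=\langle h(U,V)\rangle$, where $h(U,V)=f(U,U+V_2,\dots,U+V_p)$ has Lipschitz constant $p/R$.

By (H2) there is a finite random $b$ such that, for all $t\geq0$, the quantity $|N(t,X)-N(t,X^+)|$ is at most $b$ plus the number of collisions of $X^+$ in $[t-b,t+b]$. Under $P$, the distribution of the number of collisions in a window of fixed length does not depend on $t$. Since $X^+$ has a density, $N(t,X)-N(t,X^+)$ is therefore bounded in probability, uniformly in $t\geq0$. The same holds for $X^-$ and $t\leq 0$. Consequently
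\begin{eqnarray}
\langle h(U,V)\rangle&\approx&{\rm E}\,h\left(U(X),V(X)\right)\nonumber\\
&\approx&{\rm E}\,h\left(U(X^-),V(X^+)\right)\nonumber\\
&\approx&\iint h\left(U(x),V(y)\right)dP(x)\,dP(y).\nonumber
\end{eqnarray}
The first step is Eq.~(\ref{density}). The last uses the independence of $X^\pm$ and Eq.~(\ref{density}) in each variable. The first increment is now decoupled from the others. Induction on $p$, applied to $V$ at fixed $U$, completes the proof of Eq.~(\ref{indep}).

For a set $C$, let $C^R$ consist of the points within distance $R$ of it. Taking $f=\max[0,1-{\rm dist}(\cdot,C)/R]$ we find
\begin{equation}
\begin{split}
P_\rho(W\in C)&\leq\Pr(W'\in C^R)+\epsilon(R),\\
\Pr(W'\in C)&\leq P_\rho(W\in C^R)+\epsilon(R).
\end{split}\label{sets}
\end{equation}

These estimates would say nothing about signs if $Z$ stayed of order one, as it would if the pairs took turns. We exclude this by means of grazing collisions. We show that, for almost every $x$ and every integer $a$,
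\begin{equation}
\delta_a(x)\equiv\lim_{t\to\infty}\frac1t\int_0^t{\bf 1}\left[Z(s,x)=a\right]ds=0. \label{zero}
\end{equation}
The limits exist by the Birkhoff theorem for the flow $(x,a)\mapsto(S^tx,a+Z(t,x))$, which preserves the product of $P$ and the counting measure. They satisfy $\sum_a\delta_a\leq1$ and $\delta_a(S^sx)=\delta_{a+Z(s,x)}(x)$. Thus $\max_a\delta_a$ is invariant, and so constant. Suppose that the constant is positive, and let $-g(x)$ be the largest $a$ at which the maximum is attained. Then $g$ is measurable and integer-valued, and on an invariant set of full measure
\begin{equation}
Z(s,x)=g(S^sx)-g(x)\quad\mbox{for all }s. \label{cob}
\end{equation}

In particular $g$ is constant along free flights, so it is also a measurable function of the post-collision state. By the Lusin theorem it is uniformly continuous on a compact set of such states of measure greater than $1/2$. By (H1), the collisions of almost every trajectory fall in this set with frequency greater than $1/2$, in both directions of time. If two such points $x$ and $y$ are future-asymptotic, their $k$-th collisions both lie in the set for infinitely many $k$. For large $k$ of this kind the integer values of $g$ at the two collisions coincide. So do the accumulated values of $Z$, and Eq.~(\ref{cob}) gives $g(x)=g(y)$. The same argument applies to past-asymptotic points. Hence (H3) applies to $g$.

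Now take a pair whose collisions increase $Z$. Choose a grazing collision of this pair, with nonzero relative velocity, whose trajectory is sufficient and has no other singularity. Almost every grazing collision qualifies. Let $x_-$ and $x_+$ be the states a short time $s$ before and after it. By (H3), $g$ equals a constant $g_\pm$ almost everywhere near $x_\pm$. The deflection vanishes at grazing, so $S^{2s}$ carries points near $x_-$ to points near $x_+$, and it preserves null sets. Every neighborhood of $x_-$ contains an open set on which the only collision within time $2s$ is one collision of the chosen pair. It also contains an open set on which the two balls miss each other and no collision occurs. Equation (\ref{cob}) gives $g_+-g_-=1$ on the first set and $g_+-g_-=0$ on the second. This contradiction proves Eq.~(\ref{zero}).

Next we show that for every $R$
\begin{equation}
Q_t(R)\equiv\sup_aP\left(|Z(t)-a|\leq R\right)\to0,\quad t\to\infty. \label{spread}
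\end{equation}
A similar alternative between bounded and spreading sums is known for strongly mixing sequences \cite{Bradley}. Two independent copies of $Z(s)$ differ by at most $2R$ with probability at least $Q_s(R)^2$. By symmetry their difference is distributed as their sum. Applying Eq.~(\ref{sets}) to the times $(s,2s)$, and then to $(s,t)$ with $t\geq s$, we obtain
\begin{eqnarray}
Q_s(R)^2&\leq&P\left(|Z(2s)|\leq3R\right)+\epsilon(R),\nonumber\\
Q_t(R)&\leq&Q_s(2R)+\epsilon(R).\nonumber
\end{eqnarray}
Averaging Eq.~(\ref{zero}) over $x$ shows that the probability in the first line has infimum zero over $s$. Hence $\limsup_tQ_t(R)\leq\sqrt{\epsilon(2R)}+\epsilon(R)$. The left side is nondecreasing in $R$ and the right side tends to zero, which proves Eq.~(\ref{spread}).

We arrive at the following replacement rule. Consider an event $C$ defined by a fixed number of inequalities that compare differences at the times $t_1,\dots,t_p$ with given thresholds. Then, uniformly in the thresholds and in the later times,
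\begin{equation}
P_\rho(W\in C)-\Pr(W'\in C)\to0,\quad t_1\to\infty. \label{rule}
\end{equation}
Indeed, on $C^R\setminus C$ some $Z'(t_k)$ lies within $R$ of its threshold. Conditioning on all the increments but the first shows that this has probability at most $Q_{t_1}(R)$ for each inequality. It remains to apply Eq.~(\ref{sets}) to $C$ and to its complement, letting first $t_1$ and then $R$ tend to infinity.

We can now prove (A) and (B). The Sparre Andersen theorem \cite{SA} concerns $p$ random steps whose joint density is invariant under permutations and under changes of sign of individual steps. It states that all their partial sums are positive with probability $u_p$. For integer steps with the same invariance, we add to each step an independent variable uniform in $(-1/p,1/p)$. This does not change the sign of a nonzero partial sum. The probability for the integer steps thus differs from $u_p$ by at most the probability that some partial sum vanishes.

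For $t_k=kt$ the increments of $Z'$ are independent, identically distributed and symmetric. Some partial sum vanishes with probability at most $pQ_t(0)\to0$. Equation (\ref{rule}) then gives (B).

For (A) we sample at random times, as was done for L\'evy processes by Aurzada, D\"oring and Pitters \cite{ADP}. Let $\theta_1<\dots<\theta_p$ be $p$ independent uniform points of $(0,1)$, arranged in increasing order. By the Fubini theorem,
\begin{equation}
\langle\rho A_t^p\rangle={\rm E}\,P_\rho\left[Z(\theta_kt)>0,\ k=1,\dots,p\right].
\end{equation}
By Eq.~(\ref{rule}) and dominated convergence, we may replace $Z$ by $Z'$ as $t\to\infty$. The spacings $\theta_k-\theta_{k-1}$, with $\theta_0=0$, are exchangeable. Given the spacings, the increments of $Z'$ are independent and symmetric, and the law of each depends only on its own spacing. Their joint law therefore has the required invariance. Some partial sum vanishes with probability at most $p\,{\rm E}\,Q_{\theta_1t}(0)\to0$. Thus
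\begin{equation}
\lim_{t\to\infty}\langle\rho A_t^p\rangle=u_p=\int_0^1\frac{a^p\,da}{\pi\sqrt{a(1-a)}}.
\end{equation}
Since $0\leq A_t\leq1$, convergence of the moments proves (A).

For (C) and (D) we need the Littlewood-Offord inequality in the form proved by Erd\H{o}s \cite{Erdos}. If $J$ numbers of modulus at least $b>0$ are given independent fair signs, their sum lies in a given half-open interval of length $2b$ with probability at most $2^{-J}\binom{J}{\lfloor J/2\rfloor}\leq J^{-1/2}$.

To prove (C) we show that, with probability bounded away from zero, all the gaps in the ranking open early and become too wide to close. Let $Z_1,\dots,Z_m$ be the differences $N_{ij}-N_{i'j'}$, whose signs determine the ranking. Fix an integer $k\geq3$ and put
\begin{equation}
\eta=\frac{1}{4mk},\quad J=4m^2,\quad n=kmJ. \nonumber
\end{equation}
Let $R_\alpha=R_\alpha(t)$ be the least integer with $P(|Z_\alpha(t)|>R_\alpha)\leq\eta$. By Eq.~(\ref{spread}), this probability tends to $\eta$ and $R_\alpha\to\infty$. Below, $o(1)$ refers to $t\to\infty$ at fixed $k$.

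We first check that the level $R_\alpha$ can be exceeded already at time $t/n$. Put $\ell=2n/\eta$ and $L=n\ell$, and let $Y$ be distributed as $Z_\alpha(t/L)$. By Eq.~(\ref{rule}), a sum of $L$ independent copies of $Y$ exceeds $R_\alpha$ in modulus with probability $\eta+o(1)$. Truncating the copies at $R_\alpha/\ell$ and applying the Chebyshev inequality gives
\begin{equation}
\eta+o(1)\leq L\Pr\left(|Y|>R_\alpha/\ell\right)+L/\ell^2. \nonumber
\end{equation}
Since $L/\ell^2=\eta/2$, we have $\Pr(Y>R_\alpha/\ell)\geq\eta/(4L)-o(1)$. Requiring this of $\ell$ consecutive copies and using Eq.~(\ref{rule}) again, we find
\begin{equation}
P\left(|Z_\alpha(t/n)|>R_\alpha\right)\geq c-o(1),\quad c=\left(\frac{\eta}{4L}\right)^\ell. \label{early}
\end{equation}

Let $G$ be the event that $|Z_\alpha(t/k)|>R_\alpha$ for all $\alpha$. Divide $[0,t/k]$ into $mJ$ intervals of length $t/n$ and assign $J$ of them to each $\alpha$. In the independent walk, impose the condition that for every $\alpha$ the increment of $Z'_\alpha$ exceeds $R_\alpha$ in modulus on each of its own intervals. By Eq.~(\ref{early}) the condition has probability at least $c^{mJ}-o(1)$. Given the condition, the intervals remain independent, and the increments of $Z'_\alpha$ on its own intervals remain symmetric. The Littlewood-Offord inequality with $b=R_\alpha+1$ bounds the conditional probability of $|Z'_\alpha(t/k)|\leq R_\alpha$ by $J^{-1/2}=1/(2m)$. Summing over $\alpha$ and using Eq.~(\ref{rule}),
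\begin{equation}
P(G)\geq c^{mJ}/2-o(1). \label{gaps}
\end{equation}

Adding an independent symmetric variable to a number leaves its modulus at least as large with probability at least $1/2$. Equation (\ref{rule}) therefore gives $P(|Z_\alpha(vt)|>R_\alpha)\leq2\eta+o(1)$ for each fixed $0<v<1$. Fix $1/k<u\leq1$, and let $B_u$ be the event that the signs of the $Z_\alpha(ut)$ are not all the same as at time $t/k$. On $G$ this requires some $Z_\alpha$ to change by more than $R_\alpha$ between the two times. In the independent walk that change is independent of $G$, so
\begin{equation}
P(G\cap B_u)\leq2m\eta P(G)+o(1)=\frac{P(G)}{2k}+o(1).
\end{equation}
We integrate over $u$ and apply the Markov inequality. With probability at least $P(G)/2-o(1)$, the event $G$ occurs and the set of $u$ for which $B_u$ occurs has length at most $1/k$. In that case a single strict ranking holds during a fraction at least $1-2/k$ of $[0,t]$.

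By Eq.~(\ref{gaps}) this probability stays bounded away from zero. With positive probability, then, the event occurs for infinitely many integers $t$. There are finitely many rankings, so one of them has upper frequency at least $1-2/k$ with positive probability. A shift of the initial point along its trajectory changes each $Z_\alpha$ by a constant. By Eq.~(\ref{zero}) this affects the ranking only during a vanishing fraction of time. The upper frequency of each ranking is thus invariant, and by (H1) it is a constant. Since $k$ is arbitrary, the largest of these finitely many constants equals one. Relabeled rankings have equal constants, and the relabelings that fix a given ball produce all the rankings of its partners. This proves (C).

To prove (D), let $q(t)$ be the least integer with $P(|Z(t)|\leq q(t))\geq1/2$. Then $P(|Z(t)|\geq q(t))>1/2$, and $q(t)\to\infty$ by Eq.~(\ref{spread}). Take positive integers $L$ and $\lambda$. By the Chebyshev inequality, with probability at least $1-4/L$, at least $L/4$ of $L$ independent copies of $Z(t)$ have modulus at least $q(t)$. We condition on the moduli and cover $[-\lambda q,\lambda q]$ by $2\lambda$ half-open intervals of length $2q$. The Littlewood-Offord inequality and Eq.~(\ref{rule}) give
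\begin{equation}
\limsup_{t\to\infty}P_\rho\left[|Z(Lt)|\leq\lambda q(t)\right]\leq\frac4L+\frac{4\lambda}{\sqrt L}. \label{growth}
\end{equation}
For $L=256\lambda^2$ the right side is less than $1/2$, so $q(Lt)>\lambda q(t)$ for all large $t$. Iterating, we find $\liminf\ln q(t)/\ln t\geq\ln\lambda/\ln(256\lambda^2)$. Since $\lambda$ is arbitrary,
\begin{equation}
q(t)\geq t^{1/2-o(1)}. \label{median}
\end{equation}
In particular $(Lt)^\gamma\leq q(t)$ for $\gamma<1/2$, fixed $L$ and large $t$. Equation (\ref{growth}) with $\lambda=1$ and $L\to\infty$ now gives the first assertion of (D).

For the second we use the classical relation between the range of a walk and its returns \cite{Spitzer,AGP}. Let $H(t)+1$ be the number of distinct values taken by $Z$ in $[0,t]$. Each of these values except $Z(t)$ is left for the last time at exactly one collision. Hence $H(t)$ counts the steps of $Z$, at times $0<s\leq t$, for which $t_*>t-s$. If $\kappa$ is the mean rate of the steps, stationarity gives
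\begin{equation}
\langle H(t)\rangle=\kappa\int_0^tP_0(t_*>s)\,ds. \label{range}
\end{equation}
Because the steps are $\pm1$, we have $|Z(t)|\leq H(t)\leq2\max_{s\leq t}|Z(s)|$.

By (H1) and the symmetry, $Z(t)/t\to0$ almost surely, so $H(t)/t\to0$. This also holds in the mean, since $H(t)/t\leq|N(t)|/t$ and the latter converges in the mean. Equation (\ref{range}) yields $P_0(t_*=\infty)=0$. On the other hand, $\langle H(t)\rangle\geq q(t)/2$. If $t_*$ had a finite moment of order $\beta\in(1/2,1)$, the integral in Eq.~(\ref{range}) would be $O(t^{1-\beta})$, contradicting Eq.~(\ref{median}). This completes the proof of (D).

The preferences of hard balls thus follow from three mechanical features of the ergodic motion. The crossing of stable and unstable manifolds decouples the past counts from the future ones, up to errors bounded in probability. A grazing collision changes a count without changing the motion, so the system cannot keep a record of which pair is behind. The identity of the balls makes the differences symmetric. Although the ratio of any two collision numbers tends to one, (C) shows that the fraction of time during which a given partner is a ball's favorite has upper limit one and lower limit zero. Combined with Eq.~(\ref{zero}), it also shows that $N_{ij}-N_{i'j'}$ is unbounded in both directions, and so takes every integer value infinitely often. This is the one-dimensional case of the recurrence conjectured in \cite{JI}.

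We have not proved that $Z$ is asymptotically Gaussian, nor an upper bound matching Eq.~(\ref{median}). Two further predictions of \cite{VF} concern continuous monitoring and also remain open: the exact $t_*^{-3/2}$ tail and the law of the last tie. Statement (B) gives the exponent $3/2$ for widely spaced observations, and (D) excludes any faster power-law decay for $t_*$ itself. For hard walls or smooth short-range forces, the argument would require the analogues of (H1)--(H3), but again no estimate of the correlations.

\end{document}
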